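\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\vep{\varepsilon}
\def\noin{\noindent}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sminus}{\smallsetminus}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{corA'*}{Corollary A'}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{corC*}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\parskip=3pt

\title[Cantor Julia sets in the Mandelbrot set]{Every quadratic Cantor Julia set appears almost conformally in the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
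Kawahira and Kisaka showed that the Mandelbrot set $M$ contains, near each of its boundary points, quasiconformal copies of $M$ decorated with Cantor Julia sets, and that the dilatation can be made arbitrarily close to $1$. We give one short proof of both facts. Its only quasiconformal ingredient is the $\lambda$-lemma. The result is slightly stronger than theirs, since the Julia set may be that of any prescribed parameter outside $M$. We also recover their results on decorated filled Julia sets and on semihyperbolic parameters.
\end{abstract}

\maketitle

\section{Introduction}

For $c\in\C$ we write $P_c(z):=z^2+c$. The points with bounded orbit under $P_c$ form the {\it filled Julia set} $K(P_c)$, whose boundary is the {\it Julia set} $J(P_c)$. The {\it Mandelbrot set} is
$$
M:=\{c\in\C \mid 0\in K(P_c)\}.
$$
For $c\notin M$ the Julia set is a Cantor set which avoids $0$. We call $c$ a {\it Misiurewicz parameter} if $0$ is preperiodic but not periodic under $P_c$. Our general references are \cite{CG} and \cite{Mil}.

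Near the cusp of a primitive small Mandelbrot set, Douady, Buff, Devaney and Sentenac (\cite{DBDS}) found smaller copies of $M$ surrounded by nested Cantor sets. These are modelled on a Julia set $J(P_{1/4+\eta})$ and its preimages under $z\mapsto z^{2^m}$. Kawahira and Kisaka proved that $1/4$ can be replaced by any point of $\partial M$ (\cite[Theorems A and A']{KK1}), and that there are copies with dilatation close to $1$ (\cite[Theorem C]{KK1}). Their proof of the first result uses tuning, transversality at Misiurewicz parameters, straightening, Mandelbrot-like families with tubings, and Lyubich's theorem that the straightening of such a family is quasiconformal. The second result needs, in addition, quantitative estimates for the straightening. A proof by parabolic perturbation is the subject of \cite{KK2}, and Jung (\cite{J}) constructs embedded Julia sets by means of puzzle pieces.

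Firstly, we prove the two results together, for a prescribed Cantor Julia set, and without any of the tools just listed (Theorem A). The idea is to move only the decoration. Each of its points is a root of an equation saying that the critical orbit hits a given point at a given time. We deform the model equations into the true ones and show by counting that the roots never collide. The $\lambda$-lemma turns this motion into a quasiconformal map, and the maximum principle shows that the central copy of $M$ is carried into $M$ as well.

Secondly, we deduce the corresponding statement for filled Julia sets (Theorem B) and the semihyperbolicity of the parameters in the decoration (Corollary C). These are Theorem B and Corollary D of \cite{KK1}, for the copies constructed here.

Several ideas come from earlier work. The use of two renormalizations, one for the Cantor set and one for the central copy, is from \cite{DBDS} and \cite{KK1}, and so is the use of Koebe's theorem to control the second one. Lemma \ref{lem:window} is a uniform version of the rescaling at Misiurewicz parameters in \cite[Chapter V]{DH2}, \cite{EE} and \cite{Mc}. Its proof uses the Poincar\'e function as in Kawahira's treatment \cite{K} of Tan Lei's theorem \cite{T}, and Lyubich's count of inverse branches \cite{Ly}. Lemma \ref{lem:limit} is a hairiness statement in the spirit of \cite{W}. McMullen (\cite[Lemma 4.2]{Mc}) bounded the dilatation of a copy of $M$ by interpolating linearly and applying the $\lambda$-lemma, with a motion obtained from straightening. Shishikura (\cite{S}) transferred hyperbolic sets to the parameter plane by holomorphic motions. The root extracted in Lemma \ref{lem:count} imitates the uniformization of $\C\sminus M$ in \cite{DH1}.

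Section 2 contains the models and the statements. Section 3 gives three lemmas on moving sets and roots, and Section 4 two lemmas on Misiurewicz parameters. Theorem A is proved in Section 5. Theorem B and Corollary C, on which it does not depend, are proved in Sections 6 and 7. Section 8 contains two remarks.

\section{Models and Statements}

\noin{\bf Notation.}
We put $D(\alpha,R):=\{|z-\alpha|<R\}$, $D(R):=D(0,R)$, $\D:=D(1)$ and $A(r,R):=\{r<|z|<R\}$. The B\"ottcher coordinate of $P_c$ is $\Phi_c$, and $\Phi_M(c):=\Phi_c(c)$ is the conformal isomorphism $\C\sminus M\to\C\sminus\overline\D$.

\noin{\bf Models.}
Throughout the paper we fix an arbitrary $c'\notin M$ and set
$$
J:=J(P_{c'}),\qquad \lambda_0:=\max_{z\in J}|z|\Big/\min_{z\in J}|z|^2 .
$$
For $\lambda\in\C$ with $|\lambda|>\lambda_0$, the sets
$$
\Gamma_m^\lambda:=\{Z\in\C\mid Z^{2^m}\in\lambda J\}\qquad(m\ge0)
$$
lie in mutually disjoint annuli outside $\overline\D$. We define, for $c\in M$,
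$$
\cM^\lambda:=M\cup\Phi_M^{-1}\Big(\bigcup_{m\ge0}\Gamma_m^\lambda\Big),\qquad
\cK_c^\lambda:=K(P_c)\cup\Phi_c^{-1}\Big(\bigcup_{m\ge0}\Gamma_m^\lambda\Big),
$$
and call $\cD^\lambda:=\cM^\lambda\sminus M$ the {\it decoration}. A pair $(\rho',\rho)$ is {\it admissible} if $J\subset A(\rho',\rho)$. Then $\lambda=\rho/(\rho')^2$ exceeds $\lambda_0$, and the two sets above are the models $\cM(c')_{\rho',\rho}$ and $\cK_c(c')_{\rho',\rho}$ of \cite{KK1}.

\noin{\bf Small Mandelbrot sets.}
For a superattracting parameter $s\ne0$, let $c\mapsto s\perp c$ be the tuning homeomorphism of Douady and Hubbard from $M$ onto the small Mandelbrot set $M_s$. It is the inverse of the straightening, and it sends $\partial M$ into $\partial M$. We need it only for Corollary A' and Theorem B.

\begin{defn}[\cite{KK1}]
A compact set $X$ {\it appears ($K$-)quasiconformally} in a compact set $Y$ if some ($K$-)quasiconformal map $\chi$, defined near $X$, satisfies $\chi(X)\subset Y$ and $\chi(\partial X)\subset\partial Y$. We add {\it inside $B$} if also $\chi(X)\subset B$.
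\end{defn}

\begin{thmA*}[\bf Decorated copies everywhere]
Let $c'\notin M$, and let $B$ be an open set which meets $\partial M$.
\begin{enumerate}
\item For each $\kappa>0$ there is an admissible pair $(\rho',\rho)$ such that $\cM(c')_{\rho',\rho}$ appears $(1+\kappa)$-quasiconformally in $M$ inside $B$. In particular, $B\cap\partial M$ contains a $(1+\kappa)$-quasiconformal copy of $J(P_{c'})$.
\item For every admissible pair $(\rho',\rho)$, the set $\cM(c')_{\rho',\rho}$ appears quasiconformally in $M$ inside $B$.
\end{enumerate}
\end{thmA*}

Every neighborhood of a point of $\partial M$ contains some $c'\notin M$. Hence Theorem A contains Theorems A, A' and C of \cite{KK1}:

\begin{corA'*}
Let $c_0\in\partial M$ and $\vep,\vep',\kappa>0$. Let $B$ be either $D(s_0\perp c_0,\vep')$ for a small Mandelbrot set $M_{s_0}$, or any other open disk meeting $\partial M$. Then there is an $\eta$ with $|\eta|<\vep$ and $c_0+\eta\notin M$ such that $\cM(c_0+\eta)_{\rho',\rho}$ appears quasiconformally in $M$ inside $B$ for every admissible pair, and $(1+\kappa)$-quasiconformally for some admissible pair.
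\end{corA'*}

The next two results concern the copies constructed in the proof.

\begin{thmB*}[\bf The dynamical planes]
The map in Theorem A can be chosen so that the image of $M$ is a small Mandelbrot set $M_{s_1}$ and, for each $c\in M$, the set $\cK_c(c')_{\rho',\rho}$ appears quasiconformally in $K(P_{s_1\perp c})$.
\end{thmB*}

A parameter $c$ is {\it semihyperbolic} if $P_c$ has no parabolic cycle and $0$ is not recurrent.

\begin{corC*}[\bf Semihyperbolic parameters]
The image of the decoration consists of semihyperbolic parameters. The semihyperbolic parameters which are neither Misiurewicz nor hyperbolic are dense in $\partial M$.
\end{corC*}

\section{Holomorphic motions and a counting lemma}

Besides the theorems of Rouch\'e, Montel and Koebe and the basic properties of Julia sets, we use the following standard facts.

\begin{itemize}
\item[(F1)] (\cite{DH1}, \cite[Chapter VIII]{CG}) A parameter is Misiurewicz if and only if the orbit of $0$ lands on a repelling cycle. Such parameters form a dense subset of $\partial M$. The family $\{C\mapsto P_C^m(C)\}_{m\ge0}$ is not normal near any point of $\partial M$. Also, $C\in M$ if and only if $|P_C^m(0)|\le2$ for all $m$.

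\item[(F2)] (Same references.) There is a constant $K_0$ such that, in the region $|Z|^2>K_0(1+|C|)$, the function $\Phi_C(Z)$ is holomorphic in $(C,Z)$, univalent in $Z$, and equal to $Z(1+O(|C|/|Z|^2))$. If $Z=P_C^m(C)$ is in this region, then $C\notin M$ and $\Phi_C(Z)=\Phi_M(C)^{2^m}$. For $C\notin M$,
$$
\cG(C):=\log|\Phi_M(C)|=\lim_{i\to\infty}2^{-i}\log|P_C^i(C)| .
$$

\item[(F3)] (\cite[\S8]{Mil}) Let $q(c)$ be a repelling periodic point of $P_c$ with period $k$ and multiplier $\mu(c)$, depending holomorphically on $c$. There are entire functions $L_c$, holomorphic in $c$, with $L_c(0)=q(c)$, $L_c'(0)=1$ and $L_c(\mu(c)w)=P_c^k(L_c(w))$.

\item[(F4)] (The $\lambda$-lemma, \cite[Theorem 1]{BR}) Let $\iota_t:E\to\C$ $(t\in\D)$ be a {\it holomorphic motion} of a set $E\subset\C$, that is, a family of injections, holomorphic in $t$, with $\iota_0=\id$. Then $\iota_t$ extends to a quasiconformal homeomorphism of $\C$ with dilatation at most $(1+|t|)/(1-|t|)$.
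\end{itemize}

The first lemma shows that the scale of the model is unimportant.

\begin{lem}\label{lem:scale}
If $|\lambda|,|\lambda'|>\lambda_0$, then a quasiconformal homeomorphism of $\C$ fixes $M$ pointwise and maps $\cM^{\lambda'}$ onto $\cM^\lambda$. For $\lambda'=|\lambda|$ its dilatation can be taken to tend to $1$ as $|\lambda|\to\infty$. The same holds for $K(P_c)$, $\cK_c^{\lambda'}$ and $\cK_c^\lambda$.
\end{lem}

\begin{proof}
For $\tau$ in the half-plane $\operatorname{Re}\tau>\log\lambda_0$, move $Z\in\Gamma_m^{\lambda'}$ to $Z\exp(2^{-m}(\tau-\log\lambda'))\in\Gamma_m^{\exp\tau}$. Transport this motion by $\Phi_M^{-1}$ (or $\Phi_c^{-1}$), keep $M$ (or $K(P_c)$) fixed, and apply (F4) at $\tau=\log\lambda$. If $|\arg\lambda|\le\pi$, the hyperbolic distance from $\log|\lambda|$ to $\log\lambda$ in the half-plane tends to $0$ as $|\lambda|\to\infty$.
\end{proof}

The second lemma is the familiar stability of $J$.

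\begin{lem}\label{lem:cantor}
There are $0<a<b$ and $\delta>0$ with the following property. To every holomorphic $f$ on $D(b)$ with $|f-P_{c'}|<\delta$ there corresponds a continuous injection $h_f:J\to A(a,b)$ with $f\circ h_f=h_f\circ P_{c'}$. It sends periodic points to repelling periodic points, and $f'\ne0$ on its image. Moreover $h_{P_{c'}}=\id$, and $h_f(x)$ is holomorphic in any parameters on which $f$ depends holomorphically.
\end{lem}

\begin{proof}
Let $\Omega$ be the Jordan domain bounded by an equipotential of $P_{c'}$ whose level lies strictly between those of $0$ and $c'$. The two branches $\pm\sqrt{z-c'}$ map $\overline\Omega$ into the interiors of disjoint compact sets $E_\pm\subset\Omega\sminus\{0\}$. Choose $A(a,b)\supset E_+\cup E_-$. If $\delta$ is small, Rouch\'e's theorem gives inverse branches $\psi_\pm:\Omega\to E_\pm$ of $f$, depending holomorphically on $f$. They contract the hyperbolic metric of $\Omega$ by a uniform factor. For $x\in J$ with $P_{c'}^i(x)\in E_{e_i}$ $(i\ge0)$, put $h_f(x):=\lim_i\psi_{e_0}\circ\cdots\circ\psi_{e_i}(0)$. The convergence is uniform in $x$ and $f$, and the sequence $(e_i)$ determines $x$. All the assertions follow.
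\end{proof}

The third lemma takes the place of the theory of Mandelbrot-like families. Let $R>0$ and $\lambda\in\C\sminus\{0\}$, and let $g$ be holomorphic on $D(5R)\times D(5R)$ with
\begin{equation}\label{eq:g}
g(v,0)=v,\qquad |\partial_wg(v,w)-1|\le1/2 .
\end{equation}
Put $U:=D(R)$ and $\sigma:=(4R/|\lambda|)^{1/2}$. For $v\in U$ define
$$
G_v:D(\sigma)\to\C,\qquad G_v(z):=g(v,\lambda z^2).
$$
An iterate $G_v^m(z)$ is regarded as defined only if $z,\dots,G_v^{m-1}(z)$ lie in $D(\sigma)$.

\begin{lem}[\bf Counting]\label{lem:count}
Let $y:U\to A(2\sigma,R/3)$ be holomorphic and $m\ge0$. Then the equation $G_v^m(v)=y(v)$ has exactly $2^m$ roots $v\in U$, and they are all simple.
\end{lem}

\begin{proof}
Note that $\sigma<R/6$. By \eqref{eq:g}, the map $g(v,\cdot)$ is injective and
\begin{equation}\label{eq:unit}
g(v,w)=v+w\,e(v,w),\qquad |e-1|\le1/2 .
\end{equation}
For $v\in U$ and $|w|=4R$ this gives $|g(v,w)|>R$, and by Rouch\'e's theorem $g(v,\cdot)$ takes each value of $U$ once in $D(4R)$. Thus $G_v:G_v^{-1}(U)\to U$ is a double cover branched only at $0$, with critical value $v$. Write $F_j(v):=G_v^j(v)$, and let $W_j$ be the open set of $v\in U$ for which $F_j(v)$ is defined and lies in $U$.

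(i) {\it The map $F_j:W_j\to U$ is proper of degree $2^j$.} This is clear for $j=0$; assume it for $j$. For $R'<R$, the set $\{v\in W_{j+1}\mid |F_{j+1}|\le R'\}$ is closed in the compact set $\{v\in W_j\mid |F_j|\le\sigma\}$, because $|g|>R$ when $|w|=4R$. So $F_{j+1}$ is proper. Since $|v|<\sigma$ on $W_{j+1}$, Rouch\'e's theorem shows that its degree is the number of zeros of
\begin{equation}\label{eq:rec}
F_{j+1}(v)-v=\lambda F_j(v)^2\,e(v,\lambda F_j(v)^2).
\end{equation}
All zeros of $F_j$ lie in $W_{j+1}$, so this number is $2\cdot2^j$.

By Rouch\'e's theorem again, $H:=F_m/y$ takes the value $1$ exactly $2^m$ times in $W_m$, counted with multiplicity. It remains to find $2^m$ distinct roots, and we may assume $m\ge1$. Let
$$
S:=\{v\in W_m\mid 1/2<|H(v)|<2\}.
$$
This set is not empty, and $H:S\to A(1/2,2)$ is proper by (i).

(ii) {\it The function $H$ has a holomorphic $2^m$-th root on $S$.} Let $v\in S$. The set $\Omega_v:=G_v^{-m}(U)$ is a simply connected domain containing $0$ and $v$, since $v\in G_v^{-i}(U)$ for all $i\le m$. As $|F_m(v)|>\sigma$, the iterate $G_v^{m+1}(v)$ is not defined. Therefore $F_j(v)\notin\Omega_v$ for $1\le j\le m$, and the integral
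$$
\int_0^v\frac{dz}{z-F_j(v)}
$$
is the same along all paths in $\Omega_v$. A path in $\Omega_v$ also lies in $\Omega_{v'}$ for $v'$ near $v$. So the integral is a holomorphic logarithm of $1-v/F_j(v)$ on $S$. The factor $e$ has a holomorphic logarithm by \eqref{eq:unit}. Hence \eqref{eq:rec} gives $F_j=F_{j-1}^2\exp\ell_j$ with $\ell_j$ holomorphic on $S$, for $1\le j\le m$. Also $y$ has a logarithm on the disk $U$. Thus $H(v)=v^{2^m}\exp\ell(v)$ with $\ell$ holomorphic, which proves (ii).

The root is a proper holomorphic map from $S$ to the annulus $\{1/2<|Z|^{2^m}<2\}$, so it is surjective. In particular it takes each $2^m$-th root of unity as a value. This gives $2^m$ distinct solutions of $H=1$.
\end{proof}

\section{Windows at Misiurewicz parameters}

\begin{defn}
A {\it window of size $r$} consists of a univalent map $\gamma:D(r)\to\C$, an integer $p\ge1$ and a number $\beta\ne0$ with the following property. The function $g$ defined by
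$$
P_{\gamma(v)}^p(z)=g(v,\beta z^2)
$$
satisfies $\partial_wg(0,0)=1$, and it satisfies \eqref{eq:g} on $D(r)\times D(r)$.
\end{defn}

By the Schwarz lemma, every window satisfies
\begin{equation}\label{eq:schwarz}
|\partial_wg(v,w)-1|\le\frac{\max\{|v|,|w|\}}{2r}\qquad(v,w\in D(r)).
\end{equation}
It is essential below that the size does not depend on the Misiurewicz parameter.

\begin{lem}\label{lem:window}
There is an absolute constant $r>0$ such that every Misiurewicz parameter $c_*$ has windows $(\gamma_n,p_n,\beta_n)$ of size $r$, defined for all large $n$, for which $\gamma_n\to c_*$ uniformly and $\beta_n/\mu^n$ has a finite non-zero limit. Here $\mu$ is the multiplier of the repelling cycle on which the critical orbit of $P_{c_*}$ lands.
\end{lem}

\begin{proof}
The compact set $\partial M$ contains neither $0$ nor $-1$. Fix $r_0>0$ with $|c|,|c^2+c|\ge3r_0$ on $\partial M$. Let $P:=P_{c_*}$, let $\Pi$ be the finite orbit of $c_*$, and let $q=P^l(c_*)$ be a periodic point in it, of period $k$. Take $q(c)$, $\mu(c)$ and $L_c$ as in (F3) for $c$ near $c_*$.

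(i) {\it An inverse branch.} Let $N_j$ be the number of components of $P^{-j}(D(3r_0))$ on which $P^j$ is univalent. Then $N_2=4$ by the choice of $r_0$. At most one component contains the critical value $c_*$, so $N_{j+1}\ge2(N_j-1)$ and $N_j\to\infty$. Hence some such component $V$ is disjoint from $\Pi$. All inverse branches of the iterates of $P$ are then univalent on $V$, and they omit $q$.

The domain $V$ contains a preimage of $0\in J(P)$, and the preimages of that point accumulate at $q$. So there are univalent inverse branches $\psi_i$ of iterates of $P$ on $D(3r_0)$ which omit $q$ and satisfy $\psi_i(0)\to q$. By Koebe's theorems, $\psi_i\to q$ uniformly on $D(2r_0)$. Fix a large $i$, with $\psi_i$ a branch of $P^{-N}$, and use the local inverse of $L_{c_*}$ near $q$ to define $\psi:=L_{c_*}^{-1}\circ\psi_i$. Then $\psi:D(2r_0)\to\C\sminus\{0\}$ is univalent, and the entire function $E:=P^N\circ L_{c_*}$ satisfies $E\circ\psi=\id$.

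(ii) {\it A limit.} Near $(c_*,0)$ put $\theta(c,u):=L_c^{-1}(P_c^l(c+u))$, so that $\theta(c_*,0)=0$. We have $\theta(c,0)\not\equiv0$, because the polynomials $P_c^{l+k}(c)$ and $P_c^l(c)$ in $c$ have different degrees. Also $\partial_u\theta(c_*,0)\ne0$, because $0\notin\Pi$. Thus, for some $d\ge1$ and $a_1,a_2\ne0$,
$$
\theta(c,u)=a_1(c-c_*)^d+a_2u+O\big(|c-c_*|^{d+1}+|c-c_*||u|+|u|^2\big).
$$
Choose $\nu$ with $\nu^d=\mu$, and put $p_n:=1+l+kn+N$. Substitute $c=c_*+\zeta\nu^{-n}$ and $u=\omega\mu^{-n}$. Then $(\mu(c)/\mu)^n\to1$, and so
$$
Q_n(\zeta,\omega):=P_c^{p_n-1}(c+u)=P_c^N\big(L_c(\mu(c)^n\theta(c,u))\big)\longrightarrow E(a_1\zeta^d+a_2\omega)
$$
locally uniformly on $\C^2$.

(iii) {\it The windows.} A branch $\zeta(v)$ of $(\psi(v)/a_1)^{1/d}$ is a univalent inverse of $\zeta\mapsto E(a_1\zeta^d)$ on $D(2r_0)$. By Rouch\'e's theorem, for large $n$ the map $Q_n(\cdot,0)$ has a univalent inverse $\zeta_n$ on $D(r_0)$, and $\zeta_n\to\zeta$ uniformly there. Put
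$$
\gamma_n(v):=c_*+\zeta_n(v)\nu^{-n},\qquad \beta_n:=\mu^n\,\partial_\omega Q_n(\zeta_n(0),0).
$$
Then $\beta_n/\mu^n\to a_2/\psi'(0)$. The associated function $g_n(v,w)=Q_n(\zeta_n(v),\mu^nw/\beta_n)$ satisfies $g_n(v,0)=v$ and $\partial_wg_n(0,0)=1$. It converges locally uniformly to
$$
E(\psi(v)+\psi'(0)w)=\tilde\psi^{-1}(\tilde\psi(v)+w),\qquad\tilde\psi:=\frac{\psi-\psi(0)}{\psi'(0)},
$$
where the equality holds for small $v$ and $w$. The map $\tilde\psi$ is univalent on $D(2r_0)$ with $\tilde\psi(0)=0$ and $\tilde\psi'(0)=1$. By Koebe's theorems there is an $r<r_0$, depending only on $r_0$, such that for $|v|,|w|\le r$ the right-hand side is defined and its $w$-derivative is within $1/4$ of $1$. Hence $g_n$ satisfies \eqref{eq:g} on $D(r)\times D(r)$ for large $n$.
\end{proof}

From now on $r$ is this constant. Next we approximate $P_{c'}$ by rescaled iterates of Misiurewicz maps.

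\begin{lem}\label{lem:limit}
For every Misiurewicz parameter $c_*$ there is a sequence of triples $(c,p,\beta)$, with $c$ Misiurewicz, along which $c\to c_*$, $\beta\to\infty$ and $\beta P_c^p(z/\beta)\to P_{c'}(z)$ locally uniformly on $\C$.
\end{lem}

\begin{proof}
Take the windows of $c_*$. For $c=\gamma_n(C/\beta_n)$ put
$$
f_{n,C}(z):=\beta_nP_c^{p_n}(z/\beta_n)=\beta_n\,g_n(C/\beta_n,z^2/\beta_n).
$$
By \eqref{eq:schwarz}, if $|C|,|z|^2<r|\beta_n|$ then
\begin{equation}\label{eq:close}
|f_{n,C}(z)-P_C(z)|\le\frac{\max\{|C|,|z|^2\}}{2r|\beta_n|}\,|z|^2\le\frac{|z|^2}2 .
\end{equation}
So it is enough to prove the following: if $\Delta$ is a small disk centered at $c'$, then for infinitely many $n$ some $C\in\Delta$ gives a Misiurewicz parameter $c$. We may assume that $\Delta\cap M=\emptyset$ and $\cG<2\cG(c')$ on $\Delta$. Since $\log|\beta_n|=n\log|\mu|+O(1)$, we can choose $n=n(j)\to\infty$ so that
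$$
2^{-j}\log|\beta_n|\to2\cG(c')\qquad(j\to\infty).
$$

Fix $C\in\Delta$ and put $z_i:=f_{n,C}^i(C)$. We claim that $2^{-j}\log|z_j|\to\cG(C)$. Let $\vep>0$ satisfy $\cG(C)+2\vep<2\cG(c')$. By (F2) and \eqref{eq:close} there is an $i_0$ with $2^{-i_0}\log4<\vep$ such that, for all large $j$,
$$
|z_{i_0}|>4+|C|,\qquad\big|2^{-i_0}\log|z_{i_0}|-\cG(C)\big|<\vep .
$$
If $|z_i|>4+|C|$ and $|z_i|^2<r|\beta_n|$, then \eqref{eq:close} gives $|z_i|\le|z_i|^2/4\le|z_{i+1}|\le4|z_i|^2$. Such a step changes $2^{-i}\log|z_i|$ by at most $2^{-i-1}\log4$, so this quantity stays within $2\vep$ of $\cG(C)$. For $i<j$ and $j$ large, that bound in turn gives $\log|z_i|^2\le2^j(\cG(C)+2\vep)<\log(r|\beta_n|)$. Hence the induction runs from $i_0$ up to $j$, and the claim follows.

Now consider the holomorphic functions on $\Delta$
$$
w_j(C):=z_j^2/\beta_n,\qquad\varphi_j(C):=g_n(C/\beta_n,w_j(C))=P_c^{(j+2)p_n}(0).
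$$
By the claim, $w_j\to0$ where $\cG<\cG(c')$, and $w_j\to\infty$ where $\cG>\cG(c')$. Both sets are open and non-empty, since $\cG$ is harmonic and non-constant. On the first one $\varphi_j\to0$. On the other hand, a fixed segment joining the two sets contains, for large $j$, a point where $|w_j|=r/2$. At that point $|\varphi_j|\ge r/4-o(1)$. By the identity theorem, no subsequence of $(\varphi_j)$ converges locally uniformly on $\Delta$, even to $\infty$.

Let $q(c)$ be the repelling periodic point of the previous proof. It tends to $q\ne0$ uniformly on $\Delta$. By Montel's theorem, $\varphi_j/q(c)$ takes one of the values $\pm1$ for infinitely many $j$. At such a point the critical orbit of $P_c$ lands on the cycle of $q(c)$, so $c$ is Misiurewicz.
\end{proof}

\section{Proof of Theorem A}

Let $a,b,\delta$ be as in Lemma \ref{lem:cantor}, and put $R:=6b$ and $U:=D(R)$. Choose $T>1$ so large that $K:=(T+1)/(T-1)$ satisfies $K^2<1+\kappa$. The proof has four steps.

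\medskip
\noin{\bf Step 1: Two rescaled iterates.}
By (F1) and Lemma \ref{lem:limit}, there are a Misiurewicz parameter $c_1\in B$, an integer $p$ and a number $\beta$ with $r|\beta|\ge5RT$ such that $f_c(z):=\beta P_c^p(z/\beta)$ satisfies
\begin{equation}\label{eq:f}
|f_c-P_{c'}|<\delta/T\quad\text{on }\overline{D(b)}
\end{equation}
for $c=c_1$. These data are now fixed. Let $(\gamma_n,p_n,\beta_n)$ be the windows of $c_1$, and put
$$
\lambda:=\beta_n/\beta,\qquad\sigma:=(4R/|\lambda|)^{1/2},\qquad\gamma(v):=\gamma_n(v/\beta)\quad(v\in U).
$$
As $n\to\infty$ we have $\lambda\to\infty$ and $\gamma\to c_1$ uniformly. We take $n$ so large that $\gamma(U)\subset B$, that \eqref{eq:f} holds for all $c\in\gamma(U)$, and that $4T\sigma<a$. We shall increase $n$ a finite number of times. The second iterate is
\begin{equation}\label{eq:second}
\beta P_{\gamma(v)}^{p_n}(z/\beta)=\beta\,g_n(v/\beta,\lambda z^2/\beta).
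\end{equation}

\medskip
\noin{\bf Step 2: Interpolation with the model.}
By (F2), for large $n$ the map
$$
\Psi_v(x):=\lambda^{-1}\Phi_{\lambda v}^{-1}(\lambda x)\qquad(v\in U,\ |x|>a/2)
$$
is well defined and holomorphic in $(v,x)$, and $\Psi_v(x)=x+O(1/|\lambda|)$ uniformly. For $v\in U$ and $t\in D(T)$ put
\begin{align*}
\tilde g_t(v,w)&:=(1-t)(v+w)+t\,\beta g_n(v/\beta,w/\beta),\\
f_{v,t}&:=(1-t)P_{c'}+t\,f_{\gamma(v)},\\
\Psi_{v,t}&:=(1-t)\Psi_v+t\,\id .
\end{align*}
The function $\tilde g_t$ is defined on $D(5R)\times D(5R)$ and satisfies \eqref{eq:g} there, by \eqref{eq:schwarz} and $r|\beta|\ge5RT$. Lemma \ref{lem:cantor} applies to $f_{v,t}$ by \eqref{eq:f}. For large $n$, every $\Psi_{v,t}$ is so close to the identity that it is injective on $\overline{A(a,b)}$ and maps this set into $A(a/2,2b)\subset A(2\sigma,R/3)$. Define
$$
G_{v,t}(z):=\tilde g_t(v,\lambda z^2)\quad(z\in D(\sigma)),\qquad
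y_x(v,t):=\Psi_{v,t}(h_{f_{v,t}}(x))\quad(x\in J).
$$
Then $y_x(v,t)$ is holomorphic in $(v,t)$, injective in $x$, and has values in $A(2\sigma,R/3)$.

\medskip
\noin{\bf Step 3: The motion of the decoration.}
For $x\in J$ and $m\ge0$ consider the equation
\begin{equation}\label{eq:main}
G_{v,t}^m(v)=y_x(v,t).
\end{equation}
By Lemma \ref{lem:count} it has exactly $2^m$ roots for each $t$, all simple. The implicit function theorem continues them locally, and $D(T)$ is simply connected. So the roots are the values of $2^m$ holomorphic functions $v(t)$ on $D(T)$, distinct at every $t$. They lie in $D(R/3)$. Roots belonging to different pairs $(x,m)$ are distinct too. Indeed, $m$ is the first time at which the orbit of $v$ under $G_{v,t}$ leaves $D(\sigma)$, and then \eqref{eq:main} determines $x$.

At $t=0$ we have $G_{v,0}(z)=v+\lambda z^2$ and $y_x(v,0)=\Psi_v(x)$. With $C:=\lambda v$, equation \eqref{eq:main} gives $P_C^m(C)=\Phi_C^{-1}(\lambda x)$, and hence $\Phi_M(C)^{2^m}=\lambda x$ by (F2). The last equation has only $2^m$ solutions, so they are precisely the numbers $\lambda v(0)$.

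Therefore $\lambda v(0)\mapsto\lambda v(t)$ is a holomorphic motion of $\cD^\lambda$ over $D(T)$. By (F4) there is a $K$-quasiconformal homeomorphism $\chi_0$ of $\C$ such that
$$
\chi_0(\lambda v(0))=v(1)
$$
for all the root functions $v(t)$.

\medskip
\noin{\bf Step 4: End of the proof.}
First, $\partial M\subset\overline{\cD^\lambda}$. To see this, take distinct $x_1,x_2\in J$ and a disk in $D(|\lambda|R)$ which misses $\cD^\lambda$. On this disk all the functions $P_C^m(C)$ avoid the two disjoint holomorphic functions $\Phi_C^{-1}(\lambda x_1)$ and $\Phi_C^{-1}(\lambda x_2)$. They form a normal family by Montel's theorem, so the disk misses $\partial M$ by (F1). Since $M\subset D(|\lambda|R)$ for large $n$, the inclusion follows. Consequently
$$
\partial\cM^\lambda\subset\overline{\cD^\lambda}.
$$
The compact set $\chi_0(\cM^\lambda)$ thus has its boundary in $\overline{D(R/3)}$, and so it lies in $U$. Hence $\chi:=\gamma\circ\chi_0$ is $K$-quasiconformal near $\cM^\lambda$, and $\chi(\cM^\lambda)\subset B$.

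Let $C\in\cD^\lambda$ satisfy $\Phi_M(C)^{2^m}=\lambda x$, and let $c:=\chi(C)$. By \eqref{eq:second}, equation \eqref{eq:main} at $t=1$ reads
\begin{equation}\label{eq:land}
P_c^{(m+1)p_n}(0)=h_{f_c}(x)/\beta .
\end{equation}
If $x$ is periodic under $P_{c'}$, the right-hand side is a repelling periodic point of $P_c$, and so $c\in\partial M$ by (F1). Periodic points are dense in $J$, so such $C$ are dense in $\cD^\lambda$. By continuity,
$$
\chi(\partial\cM^\lambda)\subset\chi\big(\overline{\cD^\lambda}\big)\subset\partial M .
$$
In particular, all the polynomials $c\mapsto P_c^i(0)$ are bounded by $2$ on the boundary of $\chi(\cM^\lambda)$. By the maximum principle the same bound holds on $\chi(\cM^\lambda)$, so $\chi(\cM^\lambda)\subset M$.

We have shown that $\cM^\lambda$ appears $K$-quasiconformally in $M$ inside $B$. Lemma \ref{lem:scale} with $\lambda'=\rho/(\rho')^2$ now gives (2). For (1), take $\rho:=|\lambda|^{1/3}$ and $\rho':=1/\rho$, so that $\lambda'=|\lambda|$. For large $n$ this pair is admissible, and the map of Lemma \ref{lem:scale} is $K$-quasiconformal. The composition has dilatation at most $K^2<1+\kappa$. Finally, $x\mapsto\chi(\Phi_M^{-1}(\lambda x))$ is $K$-quasiconformal near $J$ and sends $J$ into $B\cap\partial M$. \qed

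\section{Proof of Theorem B}

We keep the notation of Section 5 and write $G_v:=G_{v,1}$. Extend each $h_f$ to the circle $|x|=b$ by the identity; it remains injective. Steps 2 and 3 apply to these additional points without change, and we take $\chi_0$ to extend the enlarged motion. Then $\chi_0$ maps the Jordan curve $\{|\Phi_M|^{2^m}=|\lambda|b\}$ onto $\{v\mid|G_v^m(v)|=b\}$. The set $\{v\mid|G_v^m(v)|\le b\}$ is compact by (i) in the proof of Lemma \ref{lem:count}, has interior points, and has its boundary on the latter curve. So it is the closed domain bounded by that curve. Intersecting over $m$, we obtain
$$
\chi_0(M)=M_G:=\{v\in U\mid G_v^m(v)\text{ is defined for all }m\}.
$$
This is the connectedness locus of the analytic family of quadratic-like maps $G_v:G_v^{-1}(U)\to U$, $v\in U$.

We use the following theorem of Douady and Hubbard (\cite[Chapter IV]{DH2}). Suppose that such a family over a disk has compact connectedness locus, and that the critical value turns once around the critical point along a Jordan curve enclosing this locus. Then straightening is a homeomorphism from the locus onto $M$. Here the critical value is $v$ and the critical point is $0$, so the theorem applies. Thus $\chi(M)=\gamma(M_G)$ is the small Mandelbrot set with center $s_1:=\gamma(0)$, and $\gamma(v)=s_1\perp c$ when $G_v$ is hybrid equivalent to $P_c$.

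Fix such $v$ and $c$, and note that $|v|<\sigma$. Put $Q(x):=\lambda x^2$, $b':=(b/|\lambda|)^{1/2}$ and $Y:=h_{f_{\gamma(v)}}(J)$. For $t\in D(T)$, move each $x\in J\cup\partial D(b)$ to $y_x(tv,t)$, which equals $x$ at $t=0$. These points have modulus greater than $a/2$, so they never meet the critical value $tv$ of $G_{tv,t}$. We can therefore move each $x\in\partial D(b')$ along the preimage of $y_{Q(x)}(tv,t)$ under $G_{tv,t}$ which starts at $x$. Such preimages stay in $D(\sigma)$, and altogether we get a holomorphic motion. By (F4) at $t=1$, there is a quasiconformal homeomorphism $\Theta$ of $\C$ with
$$
\Theta=\id\ \text{ on }\partial D(b),\qquad\Theta(J)=Y,\qquad G_v\circ\Theta=\Theta\circ Q\ \text{ on }\partial D(b').
$$

Now we perform the straightening surgery of \cite{DH2}. Extend $G_v$ from $G_v^{-1}(D(b))$ to $\C$ by $\Theta\circ Q\circ\Theta^{-1}$. Take the Beltrami coefficient of $\Theta^{-1}$ outside $G_v^{-1}(D(b))$, spread it by pulling back under $G_v$, and set it equal to $0$ on the filled Julia set $K(G_v)$. It is invariant, so a suitably normalized solution $\phi$ of the Beltrami equation conjugates the extended map to $P_c$. The map $Z\mapsto\phi(\Theta(Z/\lambda))$ is conformal on $|Z|>|\lambda|b'$ and conjugates $Z^2$ to $P_c$, so it equals $\Phi_c^{-1}$. It follows that
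$$
\phi^{-1}(\cK_c^\lambda)=K(G_v)\cup\bigcup_{m\ge0}G_v^{-m}(Y).
$$
The maps $G_v$ and $f_{\gamma(v)}$ are iterates of $P_{\gamma(v)}$ in the coordinate $\beta z$, and their repelling periodic points are dense in $\partial K(G_v)$ and in $Y$, respectively. Hence $\beta^{-1}\phi^{-1}$ maps $\cK_c^\lambda$ into $K(P_{\gamma(v)})$ and $\partial\cK_c^\lambda$ into $J(P_{\gamma(v)})$. Lemma \ref{lem:scale} replaces $\lambda$ by $\rho/(\rho')^2$. \qed

\section{Proof of Corollary C}

Let $c\in\chi(\cD^\lambda)$. By \eqref{eq:land}, the critical orbit enters the compact set $X:=h_{f_c}(J)/\beta$. This set is invariant under $P_c^p$, and $(P_c^p)'\ne0$ on it. So the compact set $\bigcup_{0\le i<p}P_c^i(X)$ is forward invariant and avoids $0$, and $0$ is not recurrent. Repelling periodic points are dense in $X$, so $0\in J(P_c)$. A parabolic basin would have to contain $0$, so there is none. Thus $c$ is semihyperbolic.

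The set $\chi(\cD^\lambda)\subset B\cap\partial M$ is uncountable and contains no hyperbolic parameter, while the Misiurewicz parameters are countable. Since $B$ is arbitrary, the density follows. \qed

\section{Concluding Remarks}

Part (2) of Theorem A and the $(1+\kappa)$-bound in part (1) come from the same motion. The only cost of a smaller $\kappa$ is a larger disk $D(T)$, obtained by taking $|\beta|$ and $n$ larger. This is possible because the size $r$ in Lemma \ref{lem:window} does not depend on the second Misiurewicz parameter $c_1$.

In our construction the Cantor set comes from a new renormalization inside $B$, and not from a given small Mandelbrot set $M_{s_0}$. This is why $c'$ and $B$ can be chosen independently. It also means that our copies need not be the ones displayed in the magnifications near $s_0\perp c_0$ in \cite{KK1}. For a description of those particular copies, the constructions of \cite{DBDS}, \cite{KK1} and \cite{J} give additional information.

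\begin{thebibliography}{D-BDS}

\bibitem[{\bf BR}]{BR}
L.~Bers and H.L.~Royden, Holomorphic families of injections, {\it Acta Math.} {\bf 157} (1986), 259--286.

\bibitem[{\bf CG}]{CG}
L.~Carleson and T.W.~Gamelin, {\it Complex Dynamics}, Springer, 1993.

\bibitem[{\bf D-BDS}]{DBDS}
A.~Douady, X.~Buff, R.~Devaney and P.~Sentenac, Baby Mandelbrot sets are born in cauliflowers, in {\it The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Ser. {\bf 274} (2000), 19--36.

\bibitem[{\bf DH1}]{DH1}
A.~Douady and J.H.~Hubbard, \'Etude dynamique des polyn\^omes complexes I, II, {\it Publ. Math. Orsay}, 1984--85.

\bibitem[{\bf DH2}]{DH2}
A.~Douady and J.H.~Hubbard, On the dynamics of polynomial-like mappings, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985), 287--343.

\bibitem[{\bf EE}]{EE}
J.-P.~Eckmann and H.~Epstein, Scaling of Mandelbrot sets generated by critical point preperiodicity, {\it Comm. Math. Phys.} {\bf 101} (1985), 283--289.

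\bibitem[{\bf J}]{J}
W.~Jung, Renormalization and embedded Julia sets in the Mandelbrot set, preprint, \texttt{www.mndynamics.com/papers/embed.pdf}.

\bibitem[{\bf K}]{K}
T.~Kawahira, Quatre applications du lemme de Zalcman \`a la dynamique complexe, {\it J. Anal. Math.} {\bf 124} (2014), 309--336.

\bibitem[{\bf KK1}]{KK1}
T.~Kawahira and M.~Kisaka, Julia sets appear quasiconformally in the Mandelbrot set, arXiv:1804.00176.

\bibitem[{\bf KK2}]{KK2}
T.~Kawahira and M.~Kisaka, Julia sets appear quasiconformally in the Mandelbrot set, II: A parabolic proof, preprint, as cited in \cite{KK1}.

\bibitem[{\bf Ly}]{Ly}
M.~Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, {\it Ergodic Theory Dynam. Systems} {\bf 3} (1983), 351--385.

\bibitem[{\bf Mc}]{Mc}
C.T.~McMullen, The Mandelbrot set is universal, in {\it The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Ser. {\bf 274} (2000), 1--17.

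\bibitem[{\bf Mil}]{Mil}
J.~Milnor, {\it Dynamics in One Complex Variable}, third ed., Princeton Univ. Press, 2006.

\bibitem[{\bf S}]{S}
M.~Shishikura, The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets, {\it Ann. of Math.} {\bf 147} (1998), 225--267.

\bibitem[{\bf T}]{T}
Tan Lei, Similarity between the Mandelbrot set and Julia sets, {\it Comm. Math. Phys.} {\bf 134} (1990), 587--617.

\bibitem[{\bf W}]{W}
L.~Wenstrom, Parameter scaling for the Fibonacci point, arXiv:math/9606218.

\end{thebibliography}
\end{document}
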